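\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\xcover}{\textsf{x-cover}}
\newcommand{\vcover}{\textsf{v-cover}}
\newcommand{\ecover}{\textsf{e-cover}}
\newcommand{\xpack}{\textsf{x-pack}}
\newcommand{\vpack}{\textsf{v-pack}}
\newcommand{\epack}{\textsf{e-pack}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A short proof of the vertex and edge Erd\H{o}s--P\'osa property for minor models of $\theta_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\theta_r$ consist of two vertices joined by $r$ parallel edges. Chatzidimitriou, Raymond, Sau, and Thilikos proved that if a graph has at most $k$ vertex-disjoint (resp.\ edge-disjoint) subgraphs with a $\theta_r$ minor, then all such subgraphs can be met by $O_r(k\log k)$ vertices (resp.\ edges). Their proof combines protrusion replacement with a structure theorem for graphs of large $\theta_r$-girth. We give a short proof from first principles, which uses a greedy merging of vertex sets, a breadth-first search, and the pigeonhole principle. It handles both cases together and yields the explicit bound $O(r^2k\log(rk))$. It also yields an $O(\log\OPT)$-approximation for the four associated packing and covering problems, in $O_r(nm)$ steps for vertices and $O_r(m^2)$ steps for edges.
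\end{abstract}

\section{Introduction}

Graphs are finite and undirected, with parallel edges allowed and loops forbidden. The graph $\theta_r$ has two vertices and $r$ edges, all joining these two vertices. Logarithms are binary, and the notation $O_r(\cdot)$ hides factors that depend only on $r$. In running times, $n$ and $m$ count the vertices and edges of the input, which we assume to have no isolated vertices.

\paragraph{Packings and coverings.}
Fix $r\geq 2$. We write $\vpack(G)$ (resp.\ $\epack(G)$) for the largest number of vertex-disjoint (resp.\ edge-disjoint) subgraphs of $G$ that have a $\theta_r$ minor. We write $\vcover(G)$ (resp.\ $\ecover(G)$) for the smallest number of vertices (resp.\ edges) whose deletion destroys all $\theta_r$ minors. For $\x\in\{\vv,\ee\}$, the class of graphs with a $\theta_r$ minor has the \emph{$\x$-Erd\H{o}s--P\'osa property with gap $f$} if $\xcover(G)\leq f(\xpack(G))$ for every graph $G$.

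The case $r=2$ concerns cycles, where the optimal gap $O(k\log k)$ goes back to Erd\H{o}s and P\'osa~\cite{EP65}. For general $r$, Fiorini, Joret, and Sau~\cite{FJS13} obtained this gap for vertices, and Raymond, Sau, and Thilikos~\cite{RST16} obtained a polynomial gap for edges. Chatzidimitriou, Raymond, Sau, and Thilikos~\cite{CRST18} then proved the gap $O_r(k\log k)$ in both cases. Their argument has three ingredients: a replacement procedure for protrusions, based on encodings of partial packings; a structure theorem from a companion paper~\cite{CRST17}; and a partition theorem for graphs of large minimum degree.

The vertex case was later extended to wheels~\cite{AFHJRS18} and to all planar graphs~\cite{CHJR19}, by proofs that rely on protrusion replacement and on the polynomial bound on minimal obstructions from~\cite{FLMS12}. The edge case has no such extension, as it fails for long ladders~\cite{BHJ21}. Cames van Batenburg, Joret, and Ulmer~\cite{CJU20} gave short ball-packing proofs of the edge property for cycles and for long cycles; for $\theta_r$ they refer to~\cite{CRST18}. We know of no other proof of the optimal edge gap for general~$r$.

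\paragraph{Approximation algorithms.}
Joret, Paul, Sau, Saurabh, and Thomass\'e~\cite{JPSST14} approximated $\vpack$ and $\vcover$ within a factor $O_r(\log n)$, and $\vcover$ admits a randomized constant-factor approximation~\cite{FLMS12}. The algorithm of~\cite{CRST18} approximates the values of all four parameters within a factor $O_r(\log\OPT)$. It takes $O_r(nm\log n)$ steps for vertices and $O_r(m^2\log n)$ steps for edges.

\paragraph{Our results.}
We reprove the main theorem of~\cite{CRST18}, with an explicit gap. Set $f_r(0)=0$ and
\[
f_r(k)=144\,r^2k\log(144\,r^3k)\qquad\text{for } k\geq 1.
\]

\begin{theorem}\label{t:ep}
For all $r\geq 2$ and $\x\in\{\vv,\ee\}$, every graph $G$ satisfies
\[
\xcover(G)\leq f_r(\xpack(G)).
\]
For fixed $r$ this gap is $O(k\log k)$, and no gap of order $o(k\log k)$ is valid.
\end{theorem}

The proof of the upper bound uses no external result. We are not aware of an earlier gap of order $k\log k$ whose constant is polynomial in $r$. The same proof gives the algorithmic theorem of~\cite{CRST18}, with a factor $\log n$ removed from the running time.

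\begin{theorem}\label{t:appx}
For all $r\geq 2$ and $\x\in\{\vv,\ee\}$, some algorithm computes a packing and a covering of its input $G$ whose sizes are $O_r(\log\OPT)$-approximations of $\xpack(G)$ and $\xcover(G)$, respectively. It takes $O_r(nm)$ steps if $\x=\vv$ and $O_r(m^2)$ steps if $\x=\ee$.
\end{theorem}

\paragraph{Our techniques.}
We keep the ``reduce or progress'' scheme of~\cite{CRST18}, and the idea from~\cite{CRST17,CRST18} of looking at sets with a small edge boundary. The difference is that we never replace such a set by a smaller equivalent graph. Call a set a \emph{cluster} if it is connected, has no $\theta_r$ minor, and is left by at most $16r$ edges. However large a cluster is, deleting these few edges disposes of it. A model of $\theta_r$ is therefore as good as a small one if it has few edges outside clusters, and we never need to know how models behave inside them.

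So we merge clusters for as long as we can. When this stops, one more round of contractions produces a graph with at least $4r$ edges per vertex. In such a graph there is a model whose size is logarithmic in the covering number.

The remaining ingredients have precedents. Finding a small model by breadth-first search is the usual girth argument; versions for $\theta_r$ appear in~\cite{CRST17}. Our deletion of pendant parts corresponds to reduction rules of~\cite{JPSST14}. Bounding the size of a model by the logarithm of the covering number is the strategy of~\cite{AFHJRS18,CHJR19}. We replace the use of~\cite{FLMS12} in those papers by a count of common neighbors. This count adapts arguments on short cycles and on vertices of large degree that are known for feedback vertex sets; see~\cite{RSS06} and~\cite[Section~3.3]{Cygan15}.

\paragraph{Organization of the paper.}
Section~\ref{s:prel} fixes the terminology and finds small models in dense graphs. Section~\ref{s:red} contains the reduction by clusters. Theorems~\ref{t:ep} and~\ref{t:appx} are deduced in Section~\ref{s:main}, and Section~\ref{s:concl} closes with some remarks.

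\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

From now on $r\geq2$ and $\x\in\{\vv,\ee\}$ are fixed. Degrees count parallel edges. Contractions keep parallel edges and discard loops. For $X\subseteq V(G)$, let $d(X)$ be the number of edges with exactly one endpoint in $X$.

\paragraph{Models.}
A \emph{model} in $G$ is a connected subgraph $M$ with a $\theta_r$ minor. That is, $M$ has two disjoint vertex sets, each inducing a connected subgraph of $M$, with at least $r$ edges of $M$ between them. A model is \emph{minimal} if it contains no other model, and a graph is \emph{free} if it contains no model.

An \emph{$\x$-packing} is a collection of pairwise $\x$-disjoint models, where $\vv$ stands for ``vertex'' and $\ee$ for ``edge''. An \emph{$\x$-covering} is a set $C$ of vertices (if $\x=\vv$) or of edges (if $\x=\ee$) such that $G\setminus C$ is free. Clearly $\xpack(G)\leq\xcover(G)$ and $\vcover(G)\leq\ecover(G)$, and $\vcover$ does not increase when we take a minor.

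\begin{observation}\label{o:cut}
A minimal model has no cut vertex.
\end{observation}

\begin{proof}
Let $A$ and $B$ be the two sets witnessing that $M$ is a model, and let $y$ be a cut vertex of $M$, say with $y\notin B$. Let $K$ be the vertex set of the component of $M\setminus y$ that contains $B$. Then $M[K\cup\{y\}]$ contains all edges of $M$ between $A$ and $B$, and it meets $A$ in a connected set. Hence it is a smaller model.
\end{proof}

\paragraph{Breadth-first search.}
Order the vertices of a component as they are visited by a breadth-first search. Call a vertex \emph{saturated} if at least $r$ edges join it to earlier vertices. We use two facts.
\begin{enumerate}[(a)]
\item A saturated vertex $v$ at distance $j$ from the root yields a model with at most $r(j+1)$ edges. Indeed, take $r$ edges from $v$ to earlier vertices, and add the paths of the search tree from their other endpoints to the root. These paths avoid $v$.
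\item A set $B$ of non-saturated vertices spans at most $(r-1)|B|$ edges, as one sees by counting every edge at its later endpoint.
\end{enumerate}
Applying (a) and (b) to each component gives the following.

\begin{observation}\label{o:sparse}
A free graph on $n$ vertices has at most $(r-1)n$ edges.
\end{observation}

\subsection{Small models in dense graphs}

\begin{lemma}\label{l:bfs}
A graph with $n\geq1$ vertices and at least $4rn$ edges has a model with at most $r\log(4n)$ edges.
\end{lemma}

\begin{proof}
Deleting a vertex of degree less than $4r$ preserves the hypothesis, so we may assume that all degrees are at least $4r$. Run a breadth-first search, and let $B_i$ be the set of vertices at distance at most $i$ from the root. Every edge that meets $B_i$ lies inside $B_{i+1}$, so $B_{i+1}$ spans at least $2r|B_i|$ edges. By~(b), if $B_{i+1}$ has no saturated vertex then $|B_{i+1}|\geq2|B_i|$. For $j=\lfloor\log n\rfloor+1$ we have $2^j>n$, so $B_j$ contains a saturated vertex. Now apply~(a).
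\end{proof}

The next lemma replaces the number of vertices by the covering number.

\begin{lemma}\label{l:dense}
Let $H$ be a graph with $n\geq1$ vertices and at least $4rn$ edges, and let $t\geq\vcover(H)$. Then $H$ has a model with at most $2r\log(2rt)$ edges.
\end{lemma}

\begin{proof}
By Observation~\ref{o:sparse}, the degrees of the vertices of any $\vv$-covering sum to more than $3rn$. In particular $t\geq1$. Let $S$ consist of $\lfloor\sqrt{n/r}\rfloor$ vertices of largest degree.

If the degrees in $S$ sum to at most $3rn$, then every $\vv$-covering is larger than~$S$. Hence $n<rt^2$, and Lemma~\ref{l:bfs} gives a model with at most $r\log(4rt^2)\leq2r\log(2rt)$ edges.

Suppose now that they sum to more than $3rn$. We may assume that $H$ does not have $r$ parallel edges, since these would form the required model. The edges inside $S$ then contribute at most $r|S|^2\leq n$ to the sum, so at least $(3r-1)n$ edges leave $S$. For $v\notin S$, let $s_v$ be the number of neighbors of $v$ in $S$. As multiplicities are at most $r-1$, we have $\sum_{v\notin S}s_v\geq3n$, and so
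\[
\sum_{v\notin S}\binom{s_v}{2}\;\geq\;\sum_{v\notin S}(s_v-1)\;\geq\;2n\;>\;r|S|^2.
\]
Thus two vertices of $S$ have $r$ common neighbors. This gives a copy of $K_{2,r}$, which is a model with $2r$ edges.
\end{proof}

\section{The reduction}\label{s:red}

A \emph{cluster} of $G$ is a non-empty set $X\subseteq V(G)$ such that $G[X]$ is connected and free, and $d(X)\leq16r$. A \emph{clustering} of $G$ is a partition of $V(G)$ in which each part is a cluster or a single vertex (of any degree). Note that every part induces a connected free graph. An edge is \emph{crossing} if its endpoints lie in different parts, and these two parts are then \emph{neighbors}.

\begin{lemma}[Reduce or progress]\label{l:rop}
Let $G$ be a non-empty graph with a clustering, and let $t\geq\max\{1,\vcover(G)\}$. Then at least one of the following exists:
\begin{enumerate}[(i)]
\item two parts whose union is a cluster;
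\item a part that meets no minimal model;
\item a model with at most $4r\log(2rt)$ crossing edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a part $X$ \emph{light} if $d(X)<8r$, and \emph{heavy} otherwise. A part without neighbors is a free component of $G$ and gives~(ii). So assume that every part has a neighbor.

\medskip\noindent
\emph{Case 1: some light part $X$ has a neighbor $Y$ that is light or is the only neighbor of~$X$.}
If $G[X\cup Y]$ is not free, then it is a model with fewer than $8r\leq4r\log(2rt)$ crossing edges, and (iii) holds. Suppose that it is free. If $d(X\cup Y)\leq16r$, then (i) holds.

Otherwise $Y$ is not light, so it is the only neighbor of $X$, and therefore $d(Y)\geq d(X\cup Y)>16r$. Hence $Y$ is a single vertex, and it separates $X$ from the rest of $G$. By Observation~\ref{o:cut}, a minimal model that meets $X$ would lie in the free graph $G[X\cup Y]$. So (ii) holds.

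\medskip\noindent
\emph{Case 2: every light part has at least two neighbors, all of them heavy.}
Assign each light part $X$ to a neighbor to which it sends the fewest edges. At most half of the edges leaving $X$ go to this neighbor. Contract each heavy part, together with the light parts assigned to it, into a single vertex, and call the resulting graph $H$. All edges between two heavy parts survive in $H$, and so do at least half of the edges between a heavy and a light part. Therefore
\[
|E(H)|\;\geq\;\frac12\sum_{Y\text{ heavy}}d(Y)\;\geq\;4r\,|V(H)|.
\]
Since $H$ is a non-empty minor of $G$, Lemma~\ref{l:dense} gives a model $N$ in $H$ with at most $2r\log(2rt)$ edges.

View the edges of $N$ as edges of $G$. Each has at most one endpoint in a light part; when it has one, add an edge from that part to the heavy part to which it is assigned. Then add $G[X]$ for every part $X$ that contains an endpoint of a chosen edge. The resulting subgraph of $G$ contracts to $N$, so it is a model. It has at most $2|E(N)|$ crossing edges, and (iii) holds.
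\end{proof}

We now show that a model with few crossing edges can be removed at a small cost. This is the only step that distinguishes vertices from edges.

\begin{lemma}\label{l:remove}
Let $G$ be a graph with a clustering, and let $M$ be a model with at most $\ell$ crossing edges. There exist a set $Z$ of at most $\ell+16r(\ell+1)$ vertices (if $\x=\vv$) or edges (if $\x=\ee$), and a subgraph $G'$ of $G$, such that
\begin{itemize}
\item $G'$ is $\x$-disjoint from $M$ and contains every model of $G\setminus Z$; and
\item $G'$ arises from $G$ by deleting whole parts and crossing edges, so that the remaining parts form a clustering of $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
Being connected, $M$ meets at most $\ell+1$ parts. Call these parts \emph{used}.

If $\x=\vv$, let $Z$ consist of the vertices of used parts that are incident with a crossing edge. Each used part contains at most $16r$ of them. Obtain $G'$ by deleting the used parts. A model of $G\setminus Z$ that met a used part could not leave it, which is impossible because parts are free.

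If $\x=\ee$, let $Z$ consist of the crossing edges of $M$ and of all edges that leave a used cluster. The used clusters are free components of $G\setminus Z$; obtain $G'$ by deleting them from $G\setminus Z$. This destroys no model of $G\setminus Z$. Every edge of $M$ is crossing or lies inside a used cluster, so none of them belongs to $G'$.
\end{proof}

\section{The Erd\H{o}s--P\'osa property and approximation}\label{s:main}

\subsection{A packing and a covering}

Both theorems follow from the next statement and the procedure that proves it.

\begin{theorem}\label{t:both}
Every graph $G$ has an $\x$-packing $P$ and an $\x$-covering $C$ with $|C|\leq f_r(|P|)$.
\end{theorem}

\begin{proof}
Let $t=\max\{1,\vcover(G)\}$ and $\ell=4r\log(2rt)$. Start with $P=C=\emptyset$ and with $W=G$, clustered into single vertices. While $W$ is non-empty, apply Lemma~\ref{l:rop} to $W$ and act on the outcome:
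\begin{description}
\item[Merge:] in case (i), replace the two parts by their union.
\item[Delete:] in case (ii), delete the part from $W$.
\item[Progress:] in case (iii), apply Lemma~\ref{l:remove} to the model $M$. Add $M$ to $P$, add $Z$ to $C$, and replace $W$ by the subgraph that the lemma provides.
\end{description}
Throughout, the members of $P$ are $\x$-disjoint from each other and from $W$, and every minimal model of $G\setminus C$ lies in $W$. The first two steps decrease the number of parts, and the third does not increase it. Hence the procedure stops after at most $|V(G)|+\xpack(G)$ steps. At that point $P$ is an $\x$-packing and, as $W$ is empty, $C$ is an $\x$-covering.

If $G$ is free, then $P=C=\emptyset$ and we are done. Otherwise $p=|P|\geq1$ and $t\leq\xcover(G)\leq|C|$. Since $\ell\geq16$, each progress step adds at most $\ell+16r(\ell+1)\leq18r\ell$ elements to $C$. Thus
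\begin{equation}\label{e:main}
|C|\;\leq\;72\,r^2p\log(2rt)\;\leq\;72\,r^2p\log(2r|C|).
\end{equation}
With $y=2r|C|$ and $b=144\,r^3p$, this reads $y\leq b\log y$. As $\log y\leq\sqrt y$ for $y\geq16$, it follows that $y\leq b^2$. Substituting this in~\eqref{e:main} gives $|C|\leq144\,r^2p\log b=f_r(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ep}]
The function $f_r$ is increasing, so Theorem~\ref{t:both} gives
\[
\xcover(G)\leq|C|\leq f_r(|P|)\leq f_r(\xpack(G)).
\]

Optimality follows from the standard example. By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, there are a constant $c=c(r)>0$ and arbitrarily large $2r$-regular simple graphs $G$ of girth at least $c\log n$, where $n=|V(G)|$. Such a graph has $rn$ edges, and deleting a vertex removes at most $2r$ of them. Observation~\ref{o:sparse} therefore gives $\xcover(G)\geq n/(2r)$. Every model contains a cycle, so $k=\xpack(G)\leq rn/(c\log n)$. For large $n$ we get
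\[
k\log k\;\leq\;\frac{rn}{c}\;\leq\;\frac{2r^2}{c}\,\xcover(G),
\]
and the upper bound shows that $k$ tends to infinity with $n$.
\end{proof}

\subsection{Approximation algorithms}

To run the procedure we must test whether a graph is free. We use the following consequence of the algorithms of Bodlaender and Courcelle for bounded treewidth.

\begin{proposition}[{\cite[Section~2]{JPSST14}}]\label{p:test}
For every fixed $r$, one can decide in linear time whether a graph has a $\theta_r$ minor.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:appx}]
Output the packing $P$ and the covering $C$ built in the proof of Theorem~\ref{t:both}. If $G$ is free, both are empty and hence optimal. Otherwise,
\[
|P|\;\leq\;\xpack(G)\;\leq\;\xcover(G)\;\leq\;|C|\;\leq\;|P|\cdot144\,r^2\log(144\,r^3|P|).
\]
So each of $|P|$ and $|C|$ is within a factor $144\,r^2\log(144\,r^3\,\OPT)$ of the corresponding optimum $\OPT$.

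The number $t$ appears only in the analysis, and the procedure does not need to know it. We check that each step takes $O_r(m)$ time. In Lemma~\ref{l:rop}, one pass over the edges finds the light parts, their neighbors, and the case that applies. Case~1 needs one call to Proposition~\ref{p:test}. In Case~2, building $H$ and lifting $N$ take linear time, and it remains to find $N$ as in Lemma~\ref{l:dense}.

The set $S$ is found by bucket sort. If its degree sum is small, we delete vertices of degree less than $4r$ repeatedly and run a breadth-first search up to the first saturated vertex. If its degree sum is large, we first look for $r$ parallel edges. Failing that, we keep a counter for every pair of vertices of $S$, and for each $v\notin S$ we increment the counters of the pairs of neighbors of $v$. We stop as soon as a counter reaches $r$, which takes at most $r|S|^2\leq|V(H)|$ increments. Finally, the construction in Lemma~\ref{l:remove} takes linear time.

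There are at most $n+\xpack(G)$ steps. Since $\vpack(G)\leq n$, $\epack(G)\leq m$, and $n\leq2m$, the stated running times follow.
\end{proof}

\section{Concluding remarks}\label{s:concl}

The proof charges a model only for its crossing edges and for the boundaries of the clusters that it meets. This is what makes protrusion replacement unnecessary. That machinery is also used in~\cite{CRST18} for two further results, on graphs of bounded tree-partition width and on two copies of $\theta_r$ sharing a vertex, which we have not revisited.

We did not optimize the constants. The factor $r^2$ in Theorem~\ref{t:ep} arises because a model meets $O(r\log(rt))$ parts and each of them costs $O(r)$. It would be interesting to know whether the gap can be lowered to $O(rk\log(rk))$.

\end{document}
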